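\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calR}{\mathcal R}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ug}{\underline g}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Vortex atmospheres without symmetry or connectedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortex domain of a traveling vortex is the whole body of fluid that moves with it. Choi, Jeong and Sim classified these domains for 2D dipoles and 3D rings whose vorticity is Steiner symmetric and whose core is simply connected. We remove both hypotheses. For every dipole or ring whose vorticity is bounded, compactly supported and nonnegative in the half plane, we prove that the stream function is Steiner symmetric after a translation, and we give a formula for the vortex domain. In 2D the domain is always a single oval, and the vorticity is a single-valued function of the relative stream function. In 3D the domain consists of nested tori and at most one spheroid or revolved lemniscate. Hicks's trichotomy holds whenever the core is connected, while in general the number of tori can be arbitrarily large. The proofs use continuous Steiner symmetrization, a Harnack inequality for the pressure, and a nodal domain argument for the radial velocity.
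\end{abstract}

\maketitle

\section{Introduction}

A vortex ring in $\R^3$, or an odd-symmetric vortex dipole in $\R^2$, that moves at a constant speed without changing form usually takes some irrotational fluid along. In 1919, Hicks \cite{Hicks} computed the shape of the moving body of fluid for thin vortices. For a dipole he found an oval. For a ring he found a spheroid, a revolved lemniscate or a torus, according as the fluid speed at the center is greater than, equal to or less than the traveling speed.

\medskip
Choi, Jeong and Sim \cite{CJS} made this picture rigorous. In their terminology, the rotational fluid is the \textbf{vortex core}, the whole moving body is the \textbf{vortex domain}, and its irrotational part is the \textbf{vortex atmosphere}. Their main results \cite[Theorems 4.1 and 4.5]{CJS} confirm Hicks's classification under two hypotheses:
\begin{enumerate}
\item[(a)] the vorticity is Steiner symmetric in the direction of motion;
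\item[(b)] the core is simply connected in the half plane.
\end{enumerate}
These are real restrictions. There are dipoles that violate both (Proposition~\ref{prop:annulus}), and there are rings with several nested cores \cite{Buffoni}. Even along Norbury's family of rings, (b) is not known at intermediate values of the flux \cite{QZ}. Recently, Qin, Sim and Woo \cite{QSW} verified (b) for the energy-maximizing Sadovskii dipoles, by an argument that relies on (a).

\medskip
In this paper we classify the vortex domains of \emph{all} dipoles and rings in the sense of \cite{CJS}. We assume neither (a) nor (b). We also assume no functional relation between vorticity and stream function, and no regularity of the vorticity beyond boundedness. The results are arranged as follows.

\medskip
\begin{itemize}
\item \textbf{Section~\ref{sec:setting}}: Definitions, streamlines and pressure.
\medskip
\item \textbf{Section~\ref{sec:sym}}: Symmetry.

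The stream function of every dipole and every ring is Steiner symmetric after a translation (Theorem~\ref{thm:sym}).
\medskip
\item \textbf{Section~\ref{sec:class}}: Classification of vortex domains.
\begin{itemize}
\item A formula for the domain in both dimensions (Theorem~\ref{thm:domain}).
\item 2D dipole: the domain is one oval, all superlevel sets of the relative stream function are connected, and a global vorticity function exists (Theorem~\ref{thm:2D}).
\item 3D ring: the domain consists of nested tori and at most one spheroid or revolved lemniscate. It has one component if the core is connected (Theorem~\ref{thm:3D}).
\end{itemize}
\medskip
\item \textbf{Section~\ref{sec:ex}}: Examples.

We give a dipole that violates (a) and (b), and rings whose domains have arbitrarily many tori. Using \cite{AT,QZ}, we also obtain a ring whose domain has a revolved lemniscate as its innermost component. This partly answers Problem (4) of \cite[Section 5]{CJS}; we do not exclude further tori around the lemniscate.
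\medskip
\item \textbf{Section~\ref{sec:open}}: Open problems.
\end{itemize}

\subsection{Mechanisms and earlier ideas}

When a vorticity function is prescribed, symmetry can often be proved by moving planes, as in \cite{AF}. Without one, we use Brock's continuous Steiner symmetrization \cite{Br95,Br00}. Continuous symmetrization was applied to steady flows by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. Wang and Zhan \cite{WZ} and Fan, Wang and Zhan \cite{FWZ} applied it to the stream function and used Brock's \emph{local} symmetry to prove radial symmetry. Lemma~\ref{lem:local} adapts their idea to traveling vortices. Only one direction is available here, so a new argument is needed to pass from local to global symmetry. We continue the symmetry along streamlines by unique continuation, and across critical levels by Hopf's lemma.

\medskip
In \cite{CJS}, hypothesis (a) and the Biot--Savart law give a strict sign for the transverse velocity, and the regularity of the boundary of the domain rests on this sign. Symmetry of the stream function gives only the weak inequality. We use it to define a single-valued flow angle, a quantity exploited for other purposes in \cite{HN,GXX}, and deduce a Harnack inequality for the pressure drop. This excludes stagnation points on the boundary of the domain, except on the two coordinate axes.

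\medskip
The difference between two and three dimensions comes from the rotation invariance of the planar equations. For a dipole, the radial velocity about any point, multiplied by the distance to that point, solves the linearized equation. Its nodal domains show that one eddy cannot sit above another. Nodal domains of directional derivatives were used to count critical points by Cabr\'e and Chanillo \cite{CC}. The meridional half plane of a ring has no rotation invariance, and the conclusion fails there.

\section{Mathematical setting}\label{sec:setting}

\subsection{Dipoles, rings and their domains}

Let $\Pi=\{X=(x,y):y>0\}$, $Q=\Pi\cap\{x>0\}$ and $\nabla^\perp=(\partial_y,-\partial_x)$. We call $\{y=0\}$ the \emph{axis}. An index $k\in\{0,1\}$ lets us treat both dimensions together.
\begin{itemize}
\item For a dipole, $k=0$, $(x,y)=(x_1,x_2)$, and $\zeta$ is the restriction to $\Pi$ of a vorticity that is odd in $x_2$.
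\item For a ring, $k=1$, $(x,y)=(z,r)$, and $\zeta=\omega^\theta/r$ is the relative vorticity.
\end{itemize}
Put $d\nu=y^k\,dx\,dy$. The stream function is $\psi(X)=\int_\Pi G_k(X,X')\zeta(X')\,d\nu(X')$, where
\[
G_0=\frac1{4\pi}\log\Big(1+\frac{4yy'}{|X-X'|^2}\Big),\qquad
G_1=\frac{yy'}{2\pi}\int_0^\pi\frac{\cos\vartheta\,d\vartheta}{\sqrt{(x-x')^2+y^2+y'^2-2yy'\cos\vartheta}}.
\]
Both kernels are positive and strictly decreasing in $|x-x'|$. Given $W>0$, the stream function and the velocity in the moving frame are
\[
\phi=\psi-\frac{W}{k+1}\,y^{k+1},\qquad u=(u_1,u_2)=y^{-k}\nabla^\perp\phi .
\]

\begin{defn}\label{def:vortex}
A \emph{traveling vortex} with speed $W>0$ is a nonzero function $0\le\zeta\in L^\infty(\Pi)$ with bounded support such that
\begin{equation}\label{eq:steady}
\int_\Pi\zeta\,\nabla^\perp\phi\cdot\nabla\eta\,dx\,dy=0\qquad\text{for all }\eta\in C_c^1(\Pi).
\end{equation}
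It is a \emph{dipole} if $k=0$ and a \emph{ring} if $k=1$. Its \emph{core} is the set $\{\zeta>0\}$.
\end{defn}

Equation \eqref{eq:steady} is the weak form of the steady vorticity equation. So the definition includes all dipoles and rings of \cite[Definitions 2.1 and 2.2]{CJS}, where the core is also required to be open up to a null set.

The \emph{vortex domain} is the largest bounded open subset of $\R^2$ or $\R^3$ that is invariant under the flow in the moving frame. It exists by \cite[Proposition 2.6]{CJS}. It has the reflection or rotation symmetry of the flow, so it is determined by its trace on $\Pi$, which we denote by $\Omega$.

\medskip
We use the following standard properties of the potentials (see \cite{FT,AF}). We have $\phi\in W^{2,q}_{\rm loc}(\Pi)$ for all $q<\infty$, up to the axis if $k=0$, and
\[
\calL\phi:=-\dv(y^{-k}\nabla\phi)=y^k\zeta\ge0.
\]
The velocity $u$ is continuous on $\overline\Pi$, its trajectories are unique, and
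\begin{equation}\label{eq:decay}
0<\psi\le Cy^{k+1}(1+|X|)^{-k-2},\qquad|\nabla\psi|\le Cy^k(1+|X|)^{-k-2}.
\end{equation}
In particular, $\phi_y<0$ for large $|X|$. Finally, regard $V=\phi/y^{k+1}$ as a function on $\R\times\R^{k+3}$, with $y$ the norm of the second variable. Then $V$ is continuous, and
\begin{equation}\label{eq:V}
-\Delta_{\R^{k+4}}V=y^{k-1}\zeta,\qquad(k+1)V(x,0)=u_1(x,0).
\end{equation}

\subsection{Streamlines}

Define the open subsets $\calR=\{\nabla\phi\ne0\}$ and $\calR_0=\{\phi_x\ne0\}$ of $\Pi$. We call a number $c\ne0$ \emph{regular} if $\{\phi=c\}\subset\calR$. The components of such a level set are the \emph{regular streamlines}; each is a single trajectory. Sard's theorem holds for planar functions in $W^{2,q}_{\rm loc}$ with $q>2$ \cite{DP}, so almost every $c$ is regular. For smooth flows in the whole plane, a statement like part (i) below appears in \cite[Section 2]{FWXZ}.

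\begin{lem}\label{lem:stream}
Every traveling vortex has the following properties.
\begin{enumerate}
\item[(i)] For regular $c$, the set $\{\phi=c\}$ consists of finitely many Jordan curves and, if $c<0$, one unbounded curve. The components of $\{\phi>c\}$ are the interiors of the Jordan curves and the region between the unbounded curve and the axis. No regular streamline is invariant under a nonzero horizontal translation. In particular, each one meets $\calR_0$.
\item[(ii)] Near each point of $\calR$ we have $\zeta=f(\phi)$ a.e., for some bounded Borel function $f$. After a change on a null set, $\zeta$ is constant on each regular streamline and vanishes off the bounded regular streamlines.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The level set is a closed $C^1$ submanifold at positive distance from the axis. By \eqref{eq:decay}, it is compact if $c>0$. For $c<0$, define $y_c>0$ by $Wy_c^{k+1}=-(k+1)c$. The level set then lies in a horizontal strip, strictly above the line $y=y_c$. For large $|x|$ it is a graph tending to that line. This gives the list of curves and the assertion on translations.

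By the strong minimum principle, $\phi>c$ inside each Jordan curve and below the unbounded curve. These regions are therefore components of $\{\phi>c\}$. There are no others, since every component borders one of the curves and $\phi>c$ on only one side of each curve.

(ii) Near a point of $\calR$, take $\phi$ and one of $x,y$ as $C^1$ coordinates. Then \eqref{eq:steady} says that $\zeta$ does not depend on the second coordinate. At a point of a regular level $c$, redefine $\zeta$ to be $\limsup_{\eps\downarrow0}\frac1{2\eps}\int_{c-\eps}^{c+\eps}f$. This value does not depend on the chart. It is constant along each regular streamline, and it is zero on the unbounded ones.

Elsewhere put $\zeta=0$. The nonregular levels meet $\calR$ in a null set, and $D^2\phi=0$ a.e.\ outside $\calR$. So $\zeta$ has changed only on a null set.
\end{proof}

From now on we use this representative of $\zeta$.

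\subsection{Pressure}

By \eqref{eq:steady}, there is a Lipschitz function $F$ on $\Pi$ with $\nabla F=\zeta\nabla\phi$ and $F=0$ for large $|X|$. Put
\[
\Lambda=\tfrac12|u|^2+F.
\]
Since $\partial_xu_2-\partial_yu_1=y^k\zeta$, we have $\nabla\Lambda=(u\cdot\nabla)u$. Thus $-\Lambda$ is the pressure. Using $\dv u=-ku_2/y$, we rewrite this identity as
\begin{equation}\label{eq:pressure}
\nabla^\perp\Lambda=u_1\nabla u_2-u_2\nabla u_1-\frac{ku_2}{y}\,(u_2,-u_1).
\end{equation}

\section{Steiner symmetry of the stream function}\label{sec:sym}

\begin{thm}\label{thm:sym}
Let $\zeta$ be any traveling vortex. After a translation in $x$, the functions $\psi$ and $\zeta$ are even in $x$, and $\psi_x\le0$ in $Q$. Moreover, $\calR\cap Q$ is connected and $\psi_x<0$ there.
\end{thm}

The proof needs three lemmas and is given at the end of the section.

A \emph{chord} is a component $(a,b)$ of $\{x:\psi(x,y)>s\}$ for some $y,s>0$, viewed as a horizontal segment at height $y$. Each $p\in\calR_0$ is an endpoint of exactly one chord. Let $p^*$ be the other endpoint, and let $m(p)$ be the abscissa of the midpoint. By Lemma~\ref{lem:stream}(i),
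\begin{equation}\label{eq:partner}
\text{if $p$ lies on a regular streamline, then $p^*$ lies on the same streamline.}
\end{equation}

\begin{lem}\label{lem:local}
The function $m$ is locally constant on $\calR_0$, and $\phi(2m(p)-x,y)=\phi(x,y)$ near each $p\in\calR_0$.
\end{lem}

\begin{proof}
We recall continuous symmetrization on $\R$ \cite{Br95,Br00}. A finite union $A$ of bounded intervals evolves into $A^t$, $t\ge0$, as follows. Each interval keeps its length, and its midpoint obeys $\dot m=-m$. Intervals that meet are fused, and the result continues by the same rule. The flow extends to measurable sets of finite measure, and preserves measure and inclusion. Applied to superlevel sets, it defines a map $h\mapsto h^t$ that commutes with truncation. For nonnegative, compactly supported Lipschitz functions, this map does not increase the Lipschitz constant, and
\begin{equation}\label{eq:brock}
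\|(h^t)'\|_{L^2}\le\|h'\|_{L^2},\qquad\|h_1^t-h_2^t\|_{L^q}\le\|h_1-h_2\|_{L^q}\quad(q=2,\infty).
\end{equation}
Let $\psi^t$ be obtained by applying the map on every horizontal line. The functions $(\psi-s)_+$, $s>0$, have compact support in $\Pi$. So $\psi^t$ is Lipschitz, and $0\le\psi^t\le C\min\{1,y^{k+1}\}$.

Call a pair $(y,s)\in(0,\infty)^2$ \emph{good} if $s$ is a regular value of $\psi(\cdot,y)$. The good pairs form an open set, and for each $y$ almost every $s$ is good. Near a good pair there are finitely many chords $(a_i,b_i)=(m_i-\ell_i,m_i+\ell_i)$. They have disjoint closures and depend on $(y,s)$ in a $C^1$ way, with $\partial_sa_i>0>\partial_sb_i$.

\step{Step I. We have $\int\zeta(\psi^t-\psi)\,d\nu=o(t)$ as $t\downarrow0$.}

Let the support of $\zeta$ lie in $\{|x|\le M\}$. If a chord $(a,b)$ had midpoint greater than $M$, monotonicity of the kernel would give $\psi(b,y)<\psi(a,y)$, which is false. The same applies on the left, so all midpoints lie in $[-M,M]$. This persists under the flow, and so all endpoints move with speed at most $M$. Applying this to the good levels gives
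\[
|\psi^t(x,y)-\psi(x,y)|\le\max_{|x'-x|\le Mt}|\psi(x',y)-\psi(x,y)|.
\]
Thus $(\psi^t-\psi)/t$ is bounded, and it tends to zero where $\psi_x=0$.

At almost every other point the pair $(y,\psi)$ is good. There, for small $t$, the nearby chords are just shifted by $(e^{-t}-1)m$, and the quotient tends to $m\psi_x$. Dominated convergence and the substitution $s=\psi(x,y)$ give
\[
\lim_{t\downarrow0}\frac1t\int\zeta(\psi^t-\psi)\,d\nu=\int_0^\infty y^k\int_0^\infty\sum_im_i\,\big[\zeta(a_i,y)-\zeta(b_i,y)\big]\,ds\,dy .
\]
For each $y$ and almost every $s$, all the brackets vanish, by \eqref{eq:partner} and Lemma~\ref{lem:stream}(ii).

\step{Step II. The loss of energy is $o(t)$.}

For a product $B=I\times J$ of open intervals in $(0,\infty)$, put
\[
E_B(h)=\int_{\{y\in I,\ h\in J\}}y^{-k}|\nabla h|^2\,dx\,dy.
\]
We write $E$ when $B=(0,\infty)^2$. By \eqref{eq:decay}, $E(\psi)<\infty$.

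We claim that $E_B(\psi^t)\le E_B(\psi)$. By monotone convergence we may assume $J=(s_1,s_2)$ with $0<s_1<s_2<\infty$. Apply \eqref{eq:brock} on each line to $\min\{(\psi-s_1)_+,s_2-s_1\}$. The first inequality controls the $x$-derivative. The second controls difference quotients in $y$, and hence the $y$-derivative. This proves the claim.

The complement of $B$ is a finite union of such products, apart from lines that carry no energy. Therefore
\begin{equation}\label{eq:loss}
\begin{aligned}
0\le E_B(\psi)-E_B(\psi^t)&\le E(\psi)-E(\psi^t)\\
&\le-2\int y^{-k}\nabla\psi\cdot\nabla(\psi^t-\psi)\,dx\,dy=-2\int\zeta(\psi^t-\psi)\,d\nu=o(t).
\end{aligned}
\end{equation}
In the integration by parts, the cutoff errors at the axis and at infinity vanish by \eqref{eq:decay} and the bound on $\psi^t$.

\step{Step III. Conclusion.}

Let $B$ be a small rectangle around a good pair. Set $\Phi(\alpha,\beta)=(1+\alpha^2)/|\beta|$, which has positive definite Hessian on $\{\beta<0\}$. We take $(y,s)$ as variables and write $\nabla=(\partial_y,\partial_s)$. For small $t$,
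\[
E_B(\psi^t)=\sum_i\int_By^{-k}\big[\Phi(\nabla\ell_i+e^{-t}\nabla m_i)+\Phi(\nabla\ell_i-e^{-t}\nabla m_i)\big]\,dy\,ds .
\]
By \eqref{eq:loss}, the derivative at $t=0$ vanishes:
\[
\sum_i\int_By^{-k}\big[D\Phi(\nabla\ell_i+\nabla m_i)-D\Phi(\nabla\ell_i-\nabla m_i)\big]\cdot\nabla m_i\,dy\,ds=0 .
\]
Strict convexity forces $\nabla m_i=0$. Equivalently, each chord at a good pair satisfies
\begin{equation}\label{eq:ends}
\psi_x(a,y)=-\psi_x(b,y),\qquad\psi_y(a,y)=\psi_y(b,y).
\end{equation}
Any chord at level $s$ is the limit of chords on the same line at good levels $s_n\downarrow s$. So \eqref{eq:ends} holds for all chords. In particular, $p\in\calR_0$ implies $p^*\in\calR_0$. Both endpoints are then locally $C^1$ functions of $(y,s)$, and \eqref{eq:ends} says that their sum has zero gradient.
\end{proof}

\begin{lem}\label{lem:along}
The function $m$ takes a single value on $\Gamma\cap\calR_0$ for each regular streamline $\Gamma$.
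\end{lem}

\begin{proof}
Fix $p\in\Gamma\cap\calR_0$ and put $\tilde\phi(x,y)=\phi(2m(p)-x,y)$. This is the relative stream function of the reflected traveling vortex $\tilde\zeta$. Let $S$ be the set of points of $\Gamma$ near which $\phi=\tilde\phi$. It is open in $\Gamma$, and it contains $p$ by Lemma~\ref{lem:local}. We show that it is closed.

Let $p_0\in\overline S$. Then $\nabla\phi(p_0)=\nabla\tilde\phi(p_0)\ne0$. In a disc about $p_0$ we have $\zeta=f(\phi)$ and $\tilde\zeta=\tilde f(\tilde\phi)$. The disc meets $S$, so $f=\tilde f$ a.e.\ near the value $\phi(p_0)$. On a smaller disc we may thus take $f=\tilde f$, and also $\partial_e\phi\ne0$ for a fixed direction $e$.

Put $w=\phi-\tilde\phi$ and $\alpha=y^k/\partial_e\phi$. Write $\int_{\tilde\phi}^{\phi}f=\beta w$, where $\beta$ is bounded. Differentiating this identity in the direction $e$ gives
\[
\calL w=y^k\big(f(\phi)-f(\tilde\phi)\big)=\partial_e(\alpha\beta w)-\alpha f(\tilde\phi)\,\partial_ew-(\partial_e\alpha)\beta w .
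\]
Alessandrini \cite[Theorem 1.1]{Al} proved unique continuation for uniformly elliptic planar equations
\[
-\dv(A\nabla w+wb_1)+b_2\cdot\nabla w+dw=0,\qquad A\in L^\infty,\quad b_1,b_2\in L^q,\quad d\in L^{q/2},\quad q>2 .
\]
Our equation has this form, since $\alpha\in W^{1,q}$. The smaller disc also meets $S$, so $w$ vanishes on an open subset of it, and hence on all of it. Thus $S=\Gamma$.

The mirror image of $\Gamma$ in the line $x=m(p)$ is therefore a connected subset of the same level set. It contains $p^*\in\Gamma$, so it equals $\Gamma$. Two different vertical lines of symmetry would make $\Gamma$ invariant under a translation, contrary to Lemma~\ref{lem:stream}(i).
\end{proof}

\begin{lem}\label{lem:across}
Let $\mu$ be a locally constant map on $\calR_0$ that takes a single value on $\Gamma\cap\calR_0$ for each regular streamline $\Gamma$. Then $\mu$ is constant.
\end{lem}

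\begin{proof}
Fix $p_0\in\Pi$. For $c<\phi(p_0)$, let $D_c$ be the component of $\{\phi>c\}$ containing $p_0$. For regular $c$, let $\mu_c$ be the value of $\mu$ on the streamline $\partial D_c\cap\Pi$. We claim that $\mu_c$ is constant for regular $c$ near any given $c_0<\phi(p_0)$, whether or not $c_0$ is regular.

Choose $(x_0,y_0)\in D_{c_0}$ such that $\phi(x,y_0)<c_0$ for large $x$. If $c_0\ge0$, any point of $D_{c_0}$ will do. If $c_0<0$, take $y_0>y_{c_0}$; this is possible because $\phi>c_0$ on $\{0<y\le y_{c_0}\}$. For a small fixed $\delta>0$, the caps
\[
K_\tau=\{0\le x-x_0\le\tau(\delta^2-(y-y_0)^2)\}
\]
lie in $D_{c_0}$ for small $\tau>0$, but not for large $\tau$. The first cap that meets $\partial D_{c_0}$ does so at a point $p$ of its open parabolic arc. The horizontal direction is transversal to the arc, so Hopf's lemma gives $\phi_x(p)<0$.

Take a short horizontal segment centered at $p$ on which $\phi_x<0$. Join its left endpoint to $p_0$ by a path in $D_{c_0}$. For $c$ near $c_0$, the path lies in $D_c$ and the segment meets $\partial D_c$. Hence $\mu_c=\mu(p)$, as claimed.

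Regular values are dense, so $\mu_c$ does not depend on $c$. It does not depend on $p_0$ either, because any two points lie in a common $D_c$ for sufficiently negative $c$. Finally, the points of regular streamlines are dense in $\calR_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sym}}]
By the three lemmas, $m$ is constant. Translate so that $m=0$. At each good pair there is then at most one chord, and it is centered at $0$. Hence $\psi$ is even in $x$ and nonincreasing in $|x|$, and $\zeta=y^{-k}\calL\psi$ is even.

Next apply Lemma~\ref{lem:across} to the map that sends a point to its component in $\calR$. Every component of $\calR$ contains a regular streamline, and so it meets $\calR_0$. Hence $\calR$ is connected. A path in $\calR$ can be folded by $x\mapsto|x|$ and then shifted slightly to the right. So $\calR\cap Q$ is connected too.

In $Q$ we have $u_2=-y^{-k}\psi_x\ge0$. By \eqref{eq:pressure}, $\dv(u_1\nabla u_2-u_2b)=0$, where $b\in L^q_{\rm loc}$ for all $q<\infty$. Near a zero of $u_2$ in $\calR\cap Q$ we have $u_1\ne0$, so this equation for $u_2$ is uniformly elliptic. By Harnack's inequality \cite{Serrin}, $u_2$ vanishes near that point. The zero set of $u_2$ is thus open and closed in $\calR\cap Q$. It is empty, since $\psi_x\not\equiv0$.
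\end{proof}

\section{Classification of vortex domains}\label{sec:class}

From now on, every traveling vortex is centered as in Theorem~\ref{thm:sym}. We write $W_0=u_1(0,0)+W$ for the fluid speed at the center in the rest frame, and
\[
g(y)=\phi(0,y),\qquad\ug(y)=\min_{0\le s\le y}g(s).
\]
For large $y$, the function $g$ decreases to $-\infty$. So the open set $\{g>\ug\}$ is bounded. Let $(L_j,R_j)$ be its components, of which there are at most countably many. On $[L_j,R_j]$, the function $\ug$ equals the constant $\gamma_j=g(L_j)=g(R_j)\le0$.

\subsection{A formula for the vortex domain}

\begin{thm}\label{thm:domain}
For every traveling vortex,
\[
\Omega=\{(x,y)\in\Pi:\phi(x,y)>\ug(y)\}=\{(x,y)\in\Pi:|x|<l(y)\},
\]
where $l:(0,\infty)\to[0,\infty)$ is bounded, continuous, and $C^1$ where it is positive. The components of $\Omega$ are the sets
\[
\Omega_j=\{L_j<y<R_j,\ \phi>\gamma_j\}.
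\]
We have $\zeta=0$ outside $\Omega$, and $\int_{\Omega_j}\zeta\,d\nu>0$ for each $j$. If $L_j>0$, then $l(L_j)=0$ and $u_1(0,L_j)=0$. If $L_j=0$, then $l(0):=\lim_{y\downarrow0}l(y)$ exists.
\end{thm}

The regularity of $l$ will come from the next lemma. Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{lem}[Harnack inequality for the pressure]\label{lem:harnack}
There is an absolute constant $C$ such that $\sup_{B_\rho}\Lambda\le C\inf_{B_\rho}\Lambda$ whenever the concentric disc $B_{8\rho}$ lies in $Q$. Consequently, on each bounded subset of $Q$ we have $\Lambda\ge c\min\{x,y\}^\alpha$ for some $c,\alpha>0$.
\end{lem}

\begin{proof}
In $Q$ we have $F_x=\zeta\phi_x\le0$. Hence $F\ge0$ and $|u|^2\le2\Lambda$. Since $u_2\ge0$, we can write $u=|u|(\cos\theta,\sin\theta)$ on $\calR\cap Q$ with $0\le\theta\le\pi$. Then $u_1\nabla u_2-u_2\nabla u_1=|u|^2\nabla\theta$. Put $\Lambda_\delta=\Lambda+\delta$ for $\delta>0$. By \eqref{eq:pressure},
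\begin{equation}\label{eq:jac}
\nabla^\perp\Lambda\cdot\nabla\theta\ge\frac{|\nabla\Lambda|^2}{2\Lambda_\delta}-\frac{|\nabla\Lambda|}{y}\qquad\text{a.e.\ in }\calR\cap Q .
\end{equation}

For $\beta\in\R$, the field $\Lambda_\delta^{\beta-1}\nabla^\perp\Lambda$ is divergence free. We test it with $\eta^2\theta\,\chi(|u|/\eps)$, where $0\le\eta\in C_c^1(Q)$. Since $|\nabla\Lambda|\le|u||\nabla u|$, the term containing $\chi'$ is at most a constant times $\int_{\{\eps<|u|<2\eps\}}\eta^2|\nabla u|^2$. This tends to zero with $\eps$. For the same reason, $\nabla\Lambda=0$ a.e.\ outside $\calR$. So \eqref{eq:jac} gives
\[
\frac12\int\eta^2\Lambda_\delta^{\beta-2}|\nabla\Lambda|^2\le\int\eta\,\Lambda_\delta^{\beta-1}|\nabla\Lambda|\Big(2\pi|\nabla\eta|+\frac\eta y\Big).
\]
By the Cauchy--Schwarz inequality,
\[
\int\eta^2\Lambda_\delta^{\beta-2}|\nabla\Lambda_\delta|^2\le4\int\Lambda_\delta^\beta\Big(2\pi|\nabla\eta|+\frac\eta y\Big)^2\qquad\text{for every }\beta\in\R .
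\]
On $B_{4\rho}$ we have $1/y\le1/\rho$. These Caccioppoli inequalities are all that Moser's proof of Harnack's inequality uses \cite[Section 8.6]{GT}. We obtain the inequality for $\Lambda_\delta$ with an absolute constant, and we let $\delta\to0$.

Since $\Lambda\to W^2/2$ at infinity, it follows that $\Lambda>0$ in $Q$. The lower bound follows from a chain of $O(1+|\log\min\{x,y\}|)$ discs along the segment from $(x,y)$ to $(x+1,y+1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:domain}}]
Put $U=\{\phi>\ug(y)\}$. By Theorem~\ref{thm:sym}, $U=\bigcup_j\Omega_j$ and each $\Omega_j$ is connected.

\step{Step I. $U\subset\Omega$.}

On the lines $y=L_j$ and $y=R_j$ we have $\phi\le\gamma_j$. So $\Omega_j$ is a component of $\{\phi>\gamma_j\}$, and it is invariant under the flow. For large $|x|$, the function $\phi(x,\cdot)$ is decreasing. Hence $\phi(x,y)\le\phi(x,s)\le g(s)$ for all $s\le y$, which shows that $U$ is bounded. Therefore $U\subset\Omega$. Since $\phi=\gamma_j$ on $\partial\Omega_j$, the maximum principle gives $\int_{\Omega_j}\zeta\,d\nu>0$.

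\step{Step II. The flow outside $U$.}

Let $p=(x,y)\notin U$ lie on a regular level $c$. Then $c\le\ug(y)$, so $c<0$. The polygonal path from the origin through $(0,y)$ to $p$ lies in $\{\phi\ge c\}$. The components of $\{\phi>c\}$ are finitely many and have disjoint closures, so $p$ borders the one adjacent to the axis. Thus $p$ lies on an unbounded streamline, and $p\notin\Omega$. By Lemma~\ref{lem:stream}(ii), $\zeta=0$ outside $U$.

Integrating $F_x=\zeta\phi_x$ from infinity now gives
\begin{equation}\label{eq:F}
0\le F(x,y)\le\|\zeta\|_{L^\infty}\big(\phi(x,y)-\ug(y)\big)_+ ,
\end{equation}
first for almost every $y$, and then everywhere by continuity. On $Q\setminus U$ we therefore have $|u|^2=2\Lambda$, which is positive by Lemma~\ref{lem:harnack}. Theorem~\ref{thm:sym} yields
\begin{equation}\label{eq:strict}
\phi_x<0\qquad\text{on }Q\setminus U .
\end{equation}
Moving outward along a horizontal line, we see that every point of $\Pi\setminus U$ is a limit of points of $\Pi\setminus U$ on regular levels. These points are not in the open set $\Omega$. Hence $\Omega=U$.

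\step{Step III. The function $l$.}

By \eqref{eq:strict} and the boundedness of $U$, the equation $\phi(x,y)=\ug(y)$ has exactly one solution $x=l(y)\ge0$ for each $y>0$. The function $l$ is bounded and has a closed graph, so it is continuous. It is positive exactly on the intervals $(L_j,R_j)$. There it is $C^1$, by \eqref{eq:strict} and the implicit function theorem. If $L_j>0$, then $g$ has a local minimum at $L_j$, so $u_1(0,L_j)=0$.

\step{Step IV. The limit at the axis.}

Suppose $L_j=0$, so that $\gamma_j=0$. We claim that for all small $h>0$,
\begin{equation}\label{eq:osc}
l(h)\le l(h')+\sqrt h\qquad\text{whenever }h/2\le h'\le h .
\end{equation}
Summing over dyadic scales then gives $l(h)\le l(h')+4\sqrt h$ for all $h'<h$. So $\limsup_{y\downarrow0}l\le\liminf_{y\downarrow0}l$, as required.

To prove \eqref{eq:osc}, consider the barrier
\[
H=Wy^{k+1}\Big(2-\frac{y^2}{h^2}\Big)\frac{\cosh(x/h)}{\cosh(l(h)/h)}\qquad\text{on }\{|x|<l(h),\ 0<y<h\}.
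\]
It satisfies $\calL H=-y\,\Delta_{\R^{k+4}}(H/y^{k+1})\ge0$. We have $\phi\ge0$ on the horizontal sides and $\phi\ge-Wy^{k+1}$ on the vertical sides. By the minimum principle, $\phi\ge-H$ in the rectangle.

Suppose that \eqref{eq:osc} fails. Put $X_0=(\frac12(l(h)+l(h')),h')$ and $D=\{|X-X_0|<h/4,\ y<h\}$. On $\overline D$ we have $\min\{x,y\}\ge h/4$ and $x\le l(h)-\sqrt h/4$. Hence
\[
\phi\ge-\eps\quad\text{on }\overline D,\qquad\text{where }\eps=4We^{-1/(4\sqrt h)} .
\]
The function $\phi+16\eps h^{-2}|X-X_0|^2$ is nonnegative on $\partial D$ and negative at $X_0$. So it has an interior minimum at a point $p$, where $\phi(p)<0$ and $|\nabla\phi(p)|\le8\eps/h$. By \eqref{eq:F}, $\Lambda(p)=\frac12|u(p)|^2\le C\eps^2h^{-4}$. For small $h$, this contradicts Lemma~\ref{lem:harnack}.
\end{proof}

\subsection{Dipole with arbitrary core}

In this subsection $k=0$. Part (i) below is the conclusion of \cite[Theorem 4.1]{CJS}, now without hypotheses (a) and (b).

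\begin{thm}\label{thm:2D}
Every dipole has the following properties.
\begin{enumerate}
\item[(i)] The vortex domain is an oval:
\[
\Omega=\{\psi-Wy>0\}=\{0<y<R,\ |x|<l(y)\},
\]
where $l\in C([0,R])\cap C^1((0,R))$, $l>0$ on $[0,R)$ and $l(R)=0$.
\item[(ii)] Every nonempty set $\{\psi-Wy>c\}$ is connected and simply connected.
\item[(iii)] There is a bounded Borel function $f\ge0$, vanishing on $(-\infty,0]$, such that $\zeta=f(\psi-Wy)$ a.e.\ in $\Pi$.
\end{enumerate}
\end{thm}

We need two lemmas. The first is known for Steiner symmetric vorticity; see \cite[Proposition 3.5]{CJS} and the references there.

\begin{lem}\label{lem:center}
Every dipole satisfies $W_0>2W$.
\end{lem}

\begin{proof}
Let $P_y(x)=y/(\pi(x^2+y^2))$, and put $b(x)=\psi_y(x,0)=\int P_{y'}(x-x')\zeta(X')\,dX'$. Then $b>0$ and $\int_\R b=\int_\Pi\zeta$. By \eqref{eq:F}, $F$ vanishes on the axis, so $\int\zeta\phi_y=\int F_y=0$. The kernel $\partial_yG_0$ is the sum of $\frac12P_{y+y'}(x-x')$ and a term that is antisymmetric in $X,X'$. Since $P_y*P_{y'}=P_{y+y'}$, we get
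\[
W\int_\R b=\int_\Pi\zeta\psi_y=\frac12\iint P_{y+y'}(x-x')\zeta(X)\zeta(X')\,dX\,dX'=\frac12\int_\R b^2 .
\]
By Theorem~\ref{thm:sym}, $b\le b(0)=W_0$, and $b$ is not constant. Hence $W<W_0/2$.
\end{proof}

\begin{lem}\label{lem:unimodal}
For a dipole, there are no $0<y_1<y_2$ with $g'(y_1)<0<g'(y_2)$.
\end{lem}

\begin{proof}
Suppose there are. Fix $a\in(y_1,y_2)$ and put
\[
w=xu_1+(y-a)u_2 .
\]
This function is continuous on $\overline Q$ and has the following properties.
\begin{itemize}
\item It vanishes on $\{x=0\}$.
\item In $Q$, it is negative near $(0,y_1)$ and positive near $(0,y_2)$, because $u_2\ge0$.
\item On the axis, $w=xu_1(x,0)$. By Theorem~\ref{thm:sym}, $u_1(x,0)=\lim_{y\downarrow0}\phi(x,y)/y$ is nonincreasing in $x>0$.
\item It is negative in $Q$ for large $|X|$. Indeed, the odd extension of $\psi$ is harmonic near infinity and even in $x$, with $D^2\psi=O(|X|^{-3})$. With \eqref{eq:decay} this gives $u_2=O(x|X|^{-3})$, while $u_1\to-W$.
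\end{itemize}

\medskip
\noindent$\blacktriangleright$ \textit{(Claim) No bounded component $N$ of $Q\cap\{w\ne0\}$ has $w=0$ on all of $\partial N$.}

\medskip
Suppose $N$ is such a component. Then $N\subset\calR\cap Q$, so $u_2>0$ in $N$. By \eqref{eq:pressure},
\[
Z:=u_2\nabla w-w\nabla u_2=-x\nabla^\perp\Lambda+u_2u,\qquad\dv Z=-\Lambda_y+u\cdot\nabla u_2=0 .
\]
In $N$ we have $Z=\varrho^2\nabla\Theta$, where $\varrho=(u_2^2+w^2)^{1/2}$ and $\Theta=\arctan(w/u_2)$. The product $\Theta\,\chi(\varrho/\eps)$ is a Lipschitz function of $(u_2,w)\in[0,\infty)\times\R$ that vanishes when $w=0$. It therefore lies in $W^{1,2}(N)\cap C(\overline N)$ and vanishes on $\partial N$. So it belongs to $W^{1,2}_0(N)$. Testing $Z$ with it gives
\[
\int_N\chi(\varrho/\eps)\,\varrho^2|\nabla\Theta|^2\le C\int_{N\cap\{\eps<\varrho<2\eps\}}\big(|\nabla u_2|^2+|\nabla w|^2\big)\longrightarrow0\qquad\text{as }\eps\to0 .
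\]
Thus $w/u_2$ is a nonzero constant in $N$, and so $u_2=0$ on $\partial N$. It follows that $N$ is open and closed in $\calR\cap Q$. But that set is connected and unbounded. This proves the claim.

\medskip
Let $N_-$ and $N_+$ be the components of $Q\cap\{w\ne0\}$ that contain small half discs at $(0,y_1)$ and $(0,y_2)$, respectively. The set $N_+$ is bounded. By the claim, it has a boundary point $(x_+,0)$ at which $w>0$. So there is a simple arc from $(0,y_2)$ to $(x_+,0)$ whose interior lies in $N_+$. This arc cuts off a bounded part of $Q$ that contains $N_-$. On $[0,x_+]\times\{0\}$ we have $w\ge0$. Hence $w=0$ on all of $\partial N_-$, which contradicts the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2D}}]
By Lemma~\ref{lem:unimodal}, $g$ is first nondecreasing and then nonincreasing. By Lemma~\ref{lem:center}, $\phi_y>0$ near the origin, so $\phi>0$ on a half disc there. Thus $\{g>\ug\}=\{g>0\}=(0,R)$ for some $R>0$. Theorem~\ref{thm:domain} now gives (i), with $l(0)>0$.

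Each nonempty set $\{\phi>c\}$ contracts horizontally onto the interval $\{y>0:g(y)>c\}$. This gives (ii).

By (ii) and Lemma~\ref{lem:stream}(i), each nonempty regular level is a single streamline. Let $f(c)$ be the value of $\zeta$ on it, and let $f(c)=0$ for all other $c$. Lemma~\ref{lem:stream}(ii) gives (iii).
\end{proof}

\begin{rmk}
Suppose the core of a dipole or ring is a Jordan domain. Being invariant, it contains each regular streamline that it meets, and hence the interior of that streamline. By Theorem~\ref{thm:sym}, it is then Steiner symmetric up to a null set. So a dipole with such a core cannot be asymmetric in the way recalled in \cite[Remark 3.3]{CJS}.
\end{rmk}

\subsection{Ring with arbitrary core}

Now let $k=1$. Following \cite{CJS}, we call $\Omega_j$ \emph{toroidal} if $L_j>0$. If $L_j=0$, we call it \emph{spheroidal} when $l(0)>0$ and a \emph{revolved lemniscate} when $l(0)=0$. At most one $L_j$ vanishes. Put $L=\inf_jL_j$.

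\begin{thm}\label{thm:3D}
The vortex domain of any ring is the union of the simply connected, Steiner symmetric sets
\[
\Omega_j=\{L_j<r<R_j,\ \psi-Wr^2/2>\gamma_j\}=\{L_j<r<R_j,\ |z|<l(r)\},
\]
where $l\in C([L_j,R_j])\cap C^1((L_j,R_j))$ and $l(R_j)=0$. Exactly one of the following holds.

\smallskip
\noindent{\rm\textbf{[Case I]}} $W_0>W$. One component is spheroidal, and any others are toroidal.

\smallskip
\noindent{\rm\textbf{[Case II]}} $W_0=W$. Then $L=0$. Either one component is a revolved lemniscate and any others are toroidal, or all are toroidal and infinitely many approach the axis. The latter is impossible if the core is at positive distance from the axis.

\smallskip
\noindent{\rm\textbf{[Case III]}} $W_0<W$. Then $L>0$, and all components are toroidal with $\gamma_j<0$. The axial speed $W+u_1(0,r)$ increases strictly on $[0,L]$ from $W_0$ to $W$.

\smallskip
If the core is open up to a null set, then $\Omega$ has at most as many components as the projection of that open set onto the $r$-axis. In particular, if the core is connected, then $\Omega$ is a single spheroid, revolved lemniscate or torus, according as $W_0>W$, $W_0=W$ or $W_0<W$.
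\end{thm}

When there is one component, Theorem~\ref{thm:domain} gives $\Omega=\{\phi>0\}$ in Cases I and II, and $\Omega=\{\phi>g(L),\ r>L\}$ in Case III. So all conclusions of \cite[Theorem 4.5]{CJS} hold as soon as the core is connected.

\begin{proof}
The description of the sets $\Omega_j$ is Theorem~\ref{thm:domain}. By \eqref{eq:V}, $2V(0)=W_0-W$.

If $W_0>W$, then $\phi>0$ on a half disc at the origin, so there is a spheroidal component. Conversely, suppose there is one. Then the superharmonic function $V$ is nonnegative near the origin of $\R^5$, and positive there off the axis. Hence $V(0)>0$.

If $W_0<W$, then $g'<0$ near $0$, so $L>0$ and all $\gamma_j$ are negative. Conversely, suppose $L>0$. In the cylinder $\{y<L\}\subset\R^5$, the function $V$ is harmonic by Theorem~\ref{thm:domain}. It is nonpositive there, since $g=\ug\le0$, and it tends to $-W/2$ at infinity. Hence $V(0)<0$.

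In this last case, $-V_x$ is harmonic, nonnegative and not identically zero in the half cylinder $\{x>0,\ y<L\}$. It vanishes on $\{x=0\}$. By Hopf's lemma,
\[
\partial_yu_1(0,y)=\partial_xu_2(0,y)=-yV_{xx}(0,y)>0\qquad(0<y<L).
\]
Also $u_1(0,L)=0$, since $u_1(0,L_j)=0$ for all $j$.

This proves Cases I and III. It also shows that if $W_0=W$, then $L=0$ and no component is spheroidal. That is the alternative in Case II. Suppose in addition that the core lies in $\{y\ge\delta\}$ with $\delta>0$. Every $\Omega_j$ carries vorticity, so $R_j>\delta$ for all $j$. Then only one $L_j$ is less than $\delta$, and it must be zero.

Finally, let the core agree with an open set $K\subset\Pi$ up to a null set. The open set $\{|x|>l(y)\}$ carries no vorticity, so it does not meet $K$. It is dense in $\Pi\setminus\Omega$, so $K\subset\Omega$. Thus the projection of $K$ lies in $\bigcup_j(L_j,R_j)$, and it meets each of these intervals.
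\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A dipole with a layered core}

The construction below uses the variational principle of Fraenkel and Berger \cite{FB} and Norbury \cite{Norbury}.

\begin{prop}\label{prop:annulus}
There is a dipole with continuous vorticity whose core is $\{0<\phi<\delta\}\cup\{\phi>2\delta\}$ for some $\delta>0$, both sets being nonempty. In particular, its core is disconnected and its vorticity is not Steiner symmetric.
\end{prop}

\begin{proof}
Let $0<\delta<1/2$. Choose a continuous $f:\R\to[0,1]$ with $\{f>0\}=(0,\delta)\cup(2\delta,\infty)$ and $f=1$ on $[1,\infty)$. We maximize
\[
I(h)=\int_\Pi\int_0^{h-y}f(s)\,ds\,dX
\]
over the unit ball of $\dot H_0^1(\Pi)$. This ball contains locally unbounded functions, so $\sup I\ge c_0>0$ with $c_0$ independent of $\delta$. On the ball we have the Hardy--Sobolev bounds $\int|h|^qy^{-2}\le C$ for $q=2,4$.

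By symmetrization, we can take a maximizing sequence of nonnegative Steiner symmetric functions. The integrand is at most $h\mathbf 1_{\{h>y\}}$, so the regions $\{y<\eps\}$ and $\{y>1/\eps\}$ contribute $O(\eps)$. Also $2|x|h(x,y)^2\le\|h(\cdot,y)\|_{L^2}^2\le y$, so $h>y$ forces $|x|<1/(2y)$. Rellich's theorem now gives a maximizer $\psi$. It solves $-\Delta\psi=\zeta:=\lambda f(\psi-y)$ for some $\lambda>0$.

Since $|\{\psi>y\}|\le C$, we have $\zeta\in L^1\cap L^\infty$. So $\nabla\psi$ is bounded and tends to zero at infinity, and $\{\psi>y\}$ is bounded. Thus $\zeta$ is a dipole with $W=1$. If $\phi\le2\delta$ everywhere, then $c_0\le I(\psi)\le C\delta$. This is false for small $\delta$.
\end{proof}

\subsection{Rings with many tori}

Nested rings were constructed by Buffoni \cite{Buffoni}. To count the components of the domain, we give a short construction by the method of \cite{FT,Turkington}. It shows that Hicks's trichotomy cannot hold without some hypothesis on the core.

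\begin{prop}\label{prop:tori}
For each $n\ge1$, there is a ring whose vortex domain has at least $n$ components, all toroidal.
\end{prop}

\begin{proof}
Let $S_j=\{|x|\le\frac14,\ |y-j|\le\frac14\}$ for $1\le j\le n$. Let $\eps$ be small and $W=\log(1/\eps)$. We maximize $\int(\psi-Wy^2)\zeta\,d\nu$ over all $\zeta$ supported in $\bigcup S_j$ with $0\le\zeta\le\eps^{-2}$ and $\int_{S_j}\zeta\,d\nu=4\pi j$. A maximizer exists by weak compactness. By Riesz's rearrangement inequality, we may take it even in $x$. Since $\zeta=0$ a.e.\ on each level set of $\phi$, the first variation gives constants $\mu_j$ with
\[
\zeta=\eps^{-2}\mathbf 1_{\{\phi>\mu_j\}}\quad\text{on }S_j .
\]
On compact subsets of $\Pi$ we have $G_1=-\frac y{2\pi}\log|X-X'|+O(1)$. Hence, for $X\in S_j$,
\begin{equation}\label{eq:thin}
\psi(X)=2jyW-\frac{y}{2\pi}T(X)+O(1),\qquad T(X)=\int_{S_j}\log_+\frac{|X-X'|}{\eps}\,\zeta(X')\,d\nu(X').
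\end{equation}
Comparison with discs of radius $O(\eps)$ centered at the points $(0,j)$ gives
\[
\sum_j\int_{S_j}\big(W(y-j)^2+T\big)\zeta\,d\nu=O(1).
\]
So $W(y-j)^2+T=O(1)$ at some point $X_j\in S_j$. The mass in $S_j$ outside the disc $B_j=B(X_j,\sqrt\eps)$ is then $O(1/W)$. By evenness, $X_j\to(0,j)$ as $\eps\to0$. It follows that $\psi=O(1)$ on compact subsets of $\Pi$ that avoid the points $(0,j)$. In particular, $\phi<0$ on $\partial S_j$.

On $B_j$ we have $T\le2\pi jW+O(1)$, so \eqref{eq:thin} gives $\phi\ge(j^2/2+o(1))W>0$. Since $\nu(B_j)\gg\eps^2$, the core does not fill $B_j$. Hence $\mu_j>0$, and the core stays away from $\partial S_j$. Thus $\zeta$ is locally a function of $\phi$, and it is a ring.

For $1\le j\le n$ and small $\eps$,
\[
g(j-\tfrac12)=-\tfrac W2(j-\tfrac12)^2+O(1)<-\tfrac W2(j-\tfrac34)^2\le\ug(j-\tfrac34).
\]
So $\ug$ is not constant on $[j-\frac34,j-\frac12]$. By Theorem~\ref{thm:domain}, the parts of the core in different squares lie in different components of $\Omega$. Every component carries vorticity, so the case $j=1$ shows that none reaches the axis.
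\end{proof}

\subsection{A revolved lemniscate}

This is the only place where we use the preprint \cite{QZ}. Consider rings with $W=2$ and $\zeta=15\cdot\mathbf 1_{\{\phi>\kappa\}}$, where $\kappa\ge0$ is the flux. Amick and Turner \cite{AT} constructed a set $\mathcal C$ of centered solutions $(\kappa,\psi/y^2)$ that is connected in $[0,\infty)\times\dot H^1(\R^5)$ and contains Hill's vortex. Hill's vortex is the only centered solution with $\kappa=0$ \cite{AF}. Qin and Zhan \cite[Section 1.1]{QZ} proved that $\mathcal C$ reaches every $\kappa\ge0$, and that the area of the core tends to zero as $\kappa\to\infty$.

\begin{prop}\label{prop:lemniscate}
Some ring in $\mathcal C$ has $W_0=W$. The innermost component of its vortex domain is a revolved lemniscate.
\end{prop}

\begin{proof}
Since $|\Delta_{\R^5}V|\le15$, convergence in $\mathcal C$ implies locally uniform convergence of $V$. So $W_0=2V(0)+2$ is continuous on $\mathcal C$. By \eqref{eq:V},
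\[
W_0=\frac{15}2\int_{\{\phi>\kappa\}}\frac{y^3}{|X|^3}\,dX .
\]
This equals $5$ for Hill's vortex and tends to zero as $\kappa\to\infty$. Hence $W_0=2$ for some member of $\mathcal C$, which must have $\kappa>0$. Its core is at positive distance from the axis, and Case II of Theorem~\ref{thm:3D} applies.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item \textbf{Finiteness of the number of tori.}
Can the domain of a single ring have infinitely many components? A negative answer would remove the second alternative in Case II of Theorem~\ref{thm:3D}.

\medskip
\item \textbf{A lemniscate without tori.}
Is the domain in Proposition~\ref{prop:lemniscate} connected? By Theorem~\ref{thm:3D}, it would suffice to show that the cores along $\mathcal C$ are connected.

\medskip
\item \textbf{Convexity of the oval.}
Is the domain of every dipole convex? This is known for variational Sadovskii patches \cite{QSW}.
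\end{enumerate}

\end{document}
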